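\documentclass[12pt]{article}
\usepackage[a4paper,margin=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\mi}{\mathrm{mid}}

\title{Almost-MMS allocations for gross substitutes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With additive valuations and a large number $n$ of agents, the maximin share (MMS) is known to be nearly attainable in two ways. All agents can get a $1-o(1)$ fraction of it, or all but $O(\log^2 n)$ agents can get all of it. We study this phenomenon for gross substitutes valuations. This class includes assignment valuations and additive valuations under agent-specific matroid constraints, and the guarantees known for it are constant fractions of the MMS.

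We prove that for every $\eps>0$ and all sufficiently large $n$, every agent can get a $(1-\eps)$-fraction of her $1$-out-of-$\lceil(1+\eps)n\rceil$ MMS. In particular, all but $o(n)$ agents can get a $1-o(1)$ fraction of their MMS. Unlike in the additive case, neither relaxation can be dropped. There are arbitrarily large instances in which some agent must get at most $\frac23$ of her MMS, and instances in which at most $(1-\frac1e)(n+1)$ agents can get their full MMS. For submodular valuations, the two relaxations do not suffice even together.
\end{abstract}

\section{Introduction}

A set $M$ of indivisible goods is to be divided among agents $N=[n]$. The valuation $v_i$ of agent $i$ is a monotone set function with $v_i(\varnothing)=0$. We write $v(X\mid Y)=v(X\cup Y)-v(Y)$, and use $X+a$ and $X-a$ for adding and removing a good. An \emph{allocation} is a tuple $(S_1,\ldots,S_n)$ of disjoint subsets of $M$. By monotonicity, unallocated goods can always be handed out at the end.

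Our fairness benchmark is Budish's maximin share~\cite{Bud11}.

\begin{definition}
The $1$-out-of-$d$ maximin share of agent $i$ is
\[
\mms(M,v_i,d)=\max_{(P_1,\ldots,P_d)}\ \min_{j\in[d]}v_i(P_j),
\]
where the maximum ranges over partitions of $M$ into $d$ sets. We abbreviate it as $\mms(d)$. The MMS of an agent in an instance with $n$ agents is $\mms(n)$.
\end{definition}

We consider the valuations introduced by Kelso and Crawford~\cite{KC82}. Given prices $p\in\mathbb{R}_{\ge0}^M$, a set is \emph{demanded} if it maximizes $v(S)-p(S)$, where $p(S)=\sum_{g\in S}p(g)$.

\begin{definition}
A valuation is \textbf{gross substitutes} (GS) if for all prices $p\le p'$ and every set $S$ demanded at $p$, some set demanded at $p'$ contains all goods of $S$ whose price did not change.
\end{definition}

The class contains additive, unit-demand and assignment (OXS) valuations, as well as separable concave valuations over goods with many copies. It also contains all \emph{weighted matroid rank functions}, in which $v_i(S)$ is the largest weight of a subset of $S$ that is independent in a matroid of agent $i$. These model additive agents under cardinality constraints or other matroid constraints. See~\cite{PL17} for a survey.

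\subsection{Results and their context}

MMS allocations need not exist, even for additive valuations~\cite{KPW18}. Recent work shows that for additive valuations this obstacle fades as $n$ grows. Ezra and Garbuz~\cite{EG26} gave exact $\mms(d)$ allocations with $d=n+O(\sqrt{n\log n})$. Feige and Grinberg~\cite{FG26a} improved this to $d=n+O(\log^2n)$. They also showed that among $(1+\eps)n$ agents, some $n$ can get a $1-o(1)$ fraction of $\mms(n)$, and in~\cite{FG26b} they removed the need for the redundant agents.

The proofs in~\cite{FG26a,FG26b} start from the reduction to instances in which all agents rank the goods identically~\cite{BL16}. That reduction is unavailable once the value of a good depends on the other goods in the bundle. This raises the question of whether fairness becomes easy in large instances because they are large, or because they are additive. Our main theorem shows that the phenomenon extends to all gross substitutes.

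\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $n_\eps$ such that every instance with $n\ge n_\eps$ agents and GS valuations has an allocation with
\[
v_i(S_i)\ \ge\ (1-\eps)\cdot\mms\big(M,v_i,\lceil(1+\eps)n\rceil\big)\qquad\text{for all }i\in N.
\]
\end{theorem}

There is no restriction on the number of goods, on their values or on the sizes of bundles. Since $\mms(d)$ is non-increasing in $d$, applying the theorem to a subset of the agents gives the following.

\begin{corollary}\label{cor:most}
For every $\eps\in(0,1)$ and all sufficiently large $n$, in every instance with $n$ agents and GS valuations, any prescribed set of $\lfloor(1-\eps)n\rfloor$ agents can simultaneously get a $(1-\eps)$-fraction of their MMS.
\end{corollary}

If all goods are small, nobody has to be left out and $n$ need not be large.

\begin{corollary}\label{cor:small}
For every $\eps\in(0,1)$ there is $\delta>0$ such that the following holds for every $n$. If all valuations are GS and $v_i(g)\le\delta\cdot\mms(M,v_i,n)$ for all $i$ and $g$, then some allocation gives every agent a $(1-\eps)$-fraction of her MMS.
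\end{corollary}

Theorem~\ref{thm:main} relaxes both the value and the number of parts. For additive valuations, either relaxation alone is enough. Our second theorem shows that for GS valuations each of them alone fails by a constant factor, and that the GS assumption cannot be weakened to submodularity.

\begin{theorem}\label{thm:neg}
The following instances exist. In the first two, every valuation is the weighted rank function of a partition matroid, and hence is GS.
\begin{enumerate}
\item For every even $n$, an instance in which every allocation gives some agent at most $\frac23$ of her MMS.
\item For every $n$, an instance in which every allocation gives at most $(1-\frac1e)(n+1)$ agents their full MMS.
\item For every sufficiently large $n$, an instance with submodular valuations in which every allocation gives some agent less than a $(1-10^{-6})$-fraction of her $\mms(2n)$.
\end{enumerate}
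\end{theorem}

By part 2, exact $\mms(d)$ allocations cannot be guaranteed for $n$ GS agents unless $d\ge\frac{e}{e-1}n-1$, which is about $1.58n$. Theorem~\ref{thm:main} says that giving up an arbitrarily small fraction of the value brings this down to $(1+o(1))n$.

We note two limitations. Theorem~\ref{thm:main} is an existence result, and our bound on $n_\eps$ is enormous because it comes from repeated use of Ramsey's theorem. Also, for additive valuations it is weaker than the results of~\cite{FG26a,FG26b}, which we do not improve.

\subsection{Overview of the algorithm}

Scale the valuations so that every agent has $n$ disjoint bundles of value at least $1$. Giving each agent a $\frac1n$-fraction of each of her bundles is a feasible fractional allocation. Independent rounding of it can lose a constant fraction of the value. We need a rounding that loses almost nothing.

{\bf Heads and tails.} Order each bundle greedily by marginal value. Its first $q$ goods form the \emph{head}. After discarding a stretch of goods that is of little value on average, the rest form the \emph{tail}. Under GS, one additional good reduces the value of a tail by at most the largest marginal value in that tail. So a tail keeps almost all of its value next to any small set of goods, and heads and tails can be allocated separately.

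{\bf Mixing heads.} Packing heads as they are is a hypergraph matching problem. We turn it into a bipartite one. By Ramsey's theorem, almost all bundles of an agent can be arranged in groups within which goods in the same position look alike. The exchange property of GS valuations then shows that one may take the first good from one bundle of the group, the second from another, and so on, and almost always lose almost nothing. Each agent picks a random group, and each of her $q$ positions becomes a slot with many acceptable goods. A matching fills almost all slots. This step takes the place of the identical ordering reduction.

{\bf Rounding tails.} We prove that for GS valuations with small goods, any fractional allocation can be rounded with a small average loss per agent, independently of $n$ and $|M|$. Take an allocation that minimizes the sum of squared shortfalls. It cannot be improved by moving goods of small total value. A long improving exchange could be cut into short pieces at a negligible cost, so the allocation is close to a Walrasian equilibrium. The equilibrium prices then bound the shortfalls.

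{\bf The last agents.} These steps leave a small fraction of the agents unsatisfied. Before starting, we set aside a small random reserve of goods. It is too small to matter to the others, and large enough to serve these agents by round robin.

\subsection{Related work}

For additive valuations, $\frac79$-MMS allocations exist for every $n$~\cite{HZ25}. The loss for large $n$ tends to zero~\cite{FG26b}, but can be as large as $\Omega(1/\log n)$~\cite{FG26c}.

Beyond additivity, exact MMS allocations exist for unweighted matroid rank functions~\cite{BV21}. For the other subclasses of GS mentioned above, the guarantees we know of are constant fractions of the MMS. Examples are $\frac12$ for assignment valuations~\cite{KKM23}, for separable concave valuations~\cite{CKKM24} and under cardinality constraints~\cite{HH22}, and $\frac{10}{27}$ for all submodular valuations~\cite{BF23}. We are not aware of an earlier guarantee for these classes that tends to $1$ for almost all agents.

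Several ingredients of our proofs have precedents. The split into heads and tails is used for additive valuations in~\cite{EG26,FG26a}. Cutting long alternating cycles at a small loss is the idea behind the matroid intersection rounding of~\cite{CVZ11}. The description of optimal allocations by cycles in an exchange graph is due to Murota~\cite{Mur96}. Round robin was analyzed for submodular agents in~\cite{BK20}.

On the negative side, the ratio $\frac23$ appears as an upper bound for assignment valuations in~\cite{KKM23}, and part 1 of Theorem~\ref{thm:neg} shows that it persists for large $n$. Playing one agent against $n-1$ identical ones follows the submodular example of~\cite{GHSSY22}. Part 3 uses the product construction familiar from integrality gaps for submodular welfare (see~\cite{FV10}).

\subsection{Technical details}

Section~\ref{sec:gs} collects the properties of GS valuations that we use. Section~\ref{sec:avg} constructs an allocation with small average shortfall, and Section~\ref{sec:all} derives Theorem~\ref{thm:main} from it. Theorem~\ref{thm:neg} is proved in Section~\ref{sec:neg}, and Corollary~\ref{cor:small} in Section~\ref{sec:end}. The rounding theorem for small goods is proved in Appendix~\ref{app:round}. Throughout, $(x)_+=\max\{x,0\}$.

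\section{Gross substitutes}\label{sec:gs}

We rely on the following known results.

\begin{fact}\label{fact}
\leavevmode
\begin{enumerate}
\item[(G1)] \textup{\cite{FY03}} A valuation $v$ is GS if and only if for all sets $X,Y$ and every $a\in X\setminus Y$, either $v(X)+v(Y)\le v(X-a)+v(Y+a)$, or some $b\in Y\setminus X$ satisfies
\begin{equation}\label{eq:exch}
v(X)+v(Y)\le v(X-a+b)+v(Y+a-b).
\end{equation}
\item[(G2)] \textup{\cite{MS18}} If $v$ is GS, $|X|=|Y|$ and $a\in X\setminus Y$, then some $b\in Y\setminus X$ satisfies~\eqref{eq:exch}.
\item[(G3)] \textup{\cite{GS99}} GS valuations are submodular.
\item[(G4)] \textup{\cite{GS99}} If $v$ is GS and $S$ is not demanded at prices $p$, then $v(S)-p(S)$ can be increased by adding one good, removing one good, or doing both.
\item[(G5)] \textup{\cite{KC82,GS99}} If $v_1,\ldots,v_n$ are GS and an allocation maximizes $\sum_iv_i(S_i)$, then there are prices $p\ge0$, equal to $0$ on unallocated goods, at which every agent $i$ demands $S_i$.
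\end{enumerate}
\end{fact}

By (G1), the class is closed under multiplying by a non-negative number, adding a non-negative additive function, introducing worthless goods, and passing from $v$ to $X\mapsto v(X\cap U\mid C)$ for fixed sets $U$ and $C$.

\begin{observation}\label{obs:weights}
Let $v$ be submodular, let $C$ be a set, and let $B=\{g_1,g_2,\ldots\}$. Define the \textbf{marginal weights} $y(g_k)=v(g_k\mid C\cup\{g_1,\ldots,g_{k-1}\})$. Then $y(B)=v(B\mid C)$, and $v(X\mid C)\ge y(X)$ for every $X\subseteq B$.
\end{observation}

Indeed, adding the goods of $X$ in this order gives each of them a marginal value at least as large as its weight.

The next lemma will separate tails from heads.

\begin{lemma}[Interaction]\label{lem:inter}
Let $v$ be GS and let $C,D,T$ be disjoint. If $v(g\mid C)\le\delta$ for all $g\in T$, then $v(T\mid C\cup D)\ge v(T\mid C)-\delta|D|$.
\end{lemma}
\begin{proof}
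By submodularity, the hypothesis stays true when $C$ grows. So it suffices to treat $D=\{a\}$. Apply (G1) to $w=v(\cdot\mid C)$ with $X=\{a\}$ and $Y=T$. In both alternatives, monotonicity gives $w(a)+w(T)\le\delta+w(T+a)$. Hence $w(T\mid a)\ge w(T)-\delta$.
\end{proof}

The following lemma will let us mix heads.

\begin{lemma}[Replacement]\label{lem:repl}
Let $v$ be GS, and let $A$ be a set of goods such that the values of any two $q$-element subsets of $A$ differ by at most $\eta$. Let $|Y|=q$ and $Y\cap A=\{a\}$. Then fewer than $q$ goods $b\in A$ satisfy $v(Y-a+b)<v(Y)-\eta$.
\end{lemma}
\begin{proof}
Suppose that $Z\subseteq A$ consists of $q$ such goods. Then $a\notin Z$. By (G2), some $b\in Z$ satisfies
\[
v(Y)+v(Z)\le v(Y-a+b)+v(Z+a-b).
\]
Both $Z$ and $Z+a-b$ are $q$-element subsets of $A$, so $v(Y-a+b)\ge v(Y)-\eta$. This contradicts $b\in Z$.
\end{proof}

Tails will be allocated by the following theorem, which is proved in Appendix~\ref{app:round}.

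\begin{theorem}[Small goods rounding]\label{thm:round}
For every $\gamma\in(0,1)$ there is $\delta(\gamma)>0$ such that the following holds for every $n$. Let $w_1,\ldots,w_n$ be GS valuations with $w_i(g)\le\delta(\gamma)$ for all $i$ and $g$. Let $T_1,\ldots,T_n$ be random sets of goods with $\sum_i\Pr[g\in T_i]\le1$ for every $g$, and let $0\le t_i\le\min\{1,\E[w_i(T_i)]\}$. Then some allocation satisfies
\[
\sum_{i\in N}\big(t_i-w_i(S_i)\big)_+\le\gamma n .
\]
\end{theorem}

\section{Allocations with small average shortfall}\label{sec:avg}

\begin{theorem}\label{thm:avg}
For every $\gamma\in(0,1)$ there is $n_0(\gamma)$ such that the following holds for $n\ge n_0(\gamma)$. Suppose that each of $n$ GS agents has $n$ disjoint bundles, each of value at least $1$ to her. Then some allocation satisfies
\[
\sum_{i\in N}\big(1-v_i(S_i)\big)_+\le10\gamma n .
\]
\end{theorem}

Fix $\gamma$. For an integer $q\ge1$ define
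\[
K(q)=\lceil4q^2/\gamma^2\rceil,\qquad R(q)=\lceil q^2K(q)^q/\gamma\rceil,\qquad F(q)=\lceil qR(q)/\gamma\rceil .
\]
Let $q_1=\lceil1/\delta(\gamma)\rceil$ and $q_{s+1}=F(q_s)$ for $s=1,\ldots,\lceil1/\gamma\rceil$. All these numbers depend only on $\gamma$.

\subsection{Heads and tails}

Consider a bundle $B$ of an agent with valuation $v$. Order its goods greedily: $g_k$ is a remaining good of largest marginal value $c_k=v(g_k\mid\{g_1,\ldots,g_{k-1}\})$. Stop as soon as the value reaches $1$, and delete the other goods from $B$. Then append new worthless goods, so that $B$ is longer than every $q_s$.

By submodularity, $c_1\ge c_2\ge\cdots$. Call $B$ \emph{simple} if $c_1\ge1$. In a simple bundle, $c_k=0$ for $k\ge2$. In any other bundle, every good has value below $1$ and $v(B)\le1+c_1$. In both cases
\begin{equation}\label{eq:sum}
\sum_{k\ge2}c_k\le1,\qquad\text{and hence}\qquad c_{k+1}\le1/k\quad\text{for }k\ge1 .
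\end{equation}

The ranges of indices $(q_s,q_{s+1}]$ are disjoint. By~\eqref{eq:sum}, for some $s\le\lceil1/\gamma\rceil$ the sum of the $c_k$ over this range is at most $\gamma$ on average over all $n^2$ bundles of all agents. Fix such an $s$, and write
\[
q=q_s,\qquad Q=q_{s+1},\qquad K=K(q),\qquad R=R(q).
\]

\begin{definition}
The \textbf{head} $H(B)$ consists of $g_1,\ldots,g_q$, and $g_j$ is said to be in \textbf{position} $j$. The \textbf{middle} $G(B)$ consists of $g_{q+1},\ldots,g_Q$. The \textbf{tail} $T(B)$ consists of the remaining goods. We write $\mi(B)=v(G(B)\mid H(B))$.
\end{definition}

Thus $\mi(B)$ is at most $\gamma$ on average. By the greedy choice and~\eqref{eq:sum}, every $g\in T(B)$ satisfies
\begin{equation}\label{eq:tail}
v(g\mid H(B))\le1/q\le\delta(\gamma),\qquad v(g\mid H(B)\cup G(B))\le1/Q .
\end{equation}

\subsection{Homogeneous groups}

\begin{definition}
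A \textbf{group} is a set of $R$ bundles of one agent. It is \textbf{homogeneous} if all its bundles are simple, or if none is simple and the following hold.
\begin{enumerate}
\item The values of any two of its heads differ by at most $\gamma/q$.
\item For each $j\in[q]$, let $A_j$ be the set of its $R$ goods in position $j$. The values of any two $q$-element subsets of $A_j$ differ by at most $\gamma/q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ramsey}
There is $n_1=n_1(\gamma)$ such that all but at most $n_1$ bundles of each agent can be partitioned into homogeneous groups.
\end{lemma}
\begin{proof}
It suffices to show that any sufficiently large collection of bundles of one agent contains a homogeneous group, since groups can then be extracted one at a time. This is clear if $R$ of the bundles are simple.

Among the bundles that are not simple, heads have values in $[0,2]$, and any $q$ goods have total value in $[0,q]$. Cut these ranges into intervals of length at most $\gamma/q$. First pass to a large subcollection whose head values lie in the same interval. Then color each $q$-element set of these bundles by a list of $q$ intervals, where the $j$th interval contains the value of their $q$ goods in position $j$. The number of colors is bounded in terms of $\gamma$. Ramsey's theorem for $q$-uniform hypergraphs gives $R$ bundles all of whose $q$-element subsets have the same color.
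\end{proof}

We set $n_0(\gamma)=\lceil n_1/\gamma\rceil$.

A \emph{transversal} of a homogeneous group is a set consisting of one of its goods from each position $j\in[q]$. A transversal $Y$ is \emph{valid} if $v(Y)\ge1$, or if $v(Y)\ge v(H(B))-2\gamma$ for every bundle $B$ of the group.

\begin{lemma}[Mixing heads]\label{lem:mix}
A uniformly random transversal of a homogeneous group is valid with probability at least $1-q^2/R$.
\end{lemma}
\begin{proof}
If the bundles are simple, every transversal has value at least $1$. Otherwise, start with any head $H$ of the group. For $j=1,\ldots,q$, replace the good in position $j$ by a uniformly random good of $A_j$. By Lemma~\ref{lem:repl}, each step loses more than $\gamma/q$ with probability less than $q/R$. If no step does, the result has value at least $v(H)-\gamma$. By condition 1, it is then valid.
\end{proof}

\subsection{Allocating the heads}

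The agents make the following random choices, independently of one another.
\begin{enumerate}
\item Agent $i$ selects each of her homogeneous groups with probability $R/n$. With the remaining probability, which is at most $n_1/n\le\gamma$, she selects none. Denote the selected group by $\Gg_i$.
\item If she selected a group, she opens a \emph{slot} for each position $j\in[q]$. The slot makes $K$ \emph{claims}, each on an independent uniformly random good of $\Gg_i$ in position $j$.
\end{enumerate}

Choosing one claim from each slot of an agent gives a uniformly random transversal. There are $K^q$ such choices. By Lemma~\ref{lem:mix}, all of them are valid except with probability at most $K^qq^2/R\le\gamma$.

\begin{lemma}\label{lem:match}
In a maximum matching of slots to goods that they claim, the expected number of unmatched slots is at most $\gamma n$.
\end{lemma}
\begin{proof}
Let $X_g$ be the number of claims on good $g$, and let $\nu_g=\E[X_g]$. An agent selects a group with $g$ in one of its heads with probability at most $R/n$. If she does, the number of her claims on $g$ is binomial with parameters $K$ and $1/R$. As $K\le R$, the second moment of this number is at most twice its mean. By independence between agents,
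\[
\nu_g\le K,\qquad\mathrm{Var}(X_g)\le2\nu_g .
\]
We claim that $\E[(X_g-K)_+]\le2\nu_g/\sqrt K$. If $\nu_g\ge K/2$, the left side is at most $\sqrt{2\nu_g}\le2\nu_g/\sqrt K$. If $\nu_g<K/2$, then $(X_g-K)_+\le(X_g-\nu_g)^2/(2K)$, whose expectation is at most $\nu_g/K$.

Delete $(X_g-K)_+$ claims on each good $g$. The remaining claims form a bipartite multigraph of maximum degree at most $K$. By K\H{o}nig's edge coloring theorem, it is a union of $K$ matchings. Every slot started with $K$ claims, so the largest of these matchings misses at most $\frac1K\sum_g(X_g-K)_+$ slots. Since $\sum_g\nu_g\le qKn$, the expectation of this quantity is at most $2qn/\sqrt K\le\gamma n$.
\end{proof}

Fix a maximum matching. Let $Y_i$ be the set of goods matched to the slots of agent $i$, and let $Y=\bigcup_iY_i$, so that $|Y|\le qn$. Call agent $i$ \emph{successful} if she selected a group and $Y_i$ is a valid transversal of it. An agent can fail because she has no group, because some choice among her claims is not valid, or because one of her slots is unmatched. Hence
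\begin{equation}\label{eq:fail}
\E[\text{number of unsuccessful agents}]\le3\gamma n .
\end{equation}

\subsection{Tail completion}

For an agent $i$ who selected a group, let $C_i$ be the union of its heads and $U_i$ the union of its tails. Define
\[
w_i(X)=v_i(X\cap U_i\mid C_i).
\]
This is a GS valuation, and $w_i(g)\le\delta(\gamma)$ for every good by~\eqref{eq:tail}. Since $Y_i\subseteq C_i$, submodularity gives
\begin{equation}\label{eq:add}
v_i(Y_i\cup X)\ge v_i(Y_i)+w_i(X)\qquad\text{for every }X .
\end{equation}
For an agent without a group, let $U_i=\varnothing$ and $w_i=0$.

For $B\in\Gg_i$, let $y_i$ denote the marginal weights of the goods of $T(B)$ with respect to the set $C_i\cup G(B)$, as in Observation~\ref{obs:weights}. These weights depend only on agent $i$'s own choice of group.

\begin{lemma}\label{lem:y}
Let $B\in\Gg_i$. Then $y_i(g)\le1/Q$ for all $g\in T(B)$, and $w_i(X)\ge y_i(X)$ for all $X\subseteq T(B)$. Moreover,
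\[
1-v_i(H(B))-\mi(B)-\gamma\ \le\ y_i(T(B))\ \le\ 1 .
\]
\end{lemma}
\begin{proof}
The first claim follows from~\eqref{eq:tail}. The second follows from $w_i(X)\ge v_i(X\mid C_i\cup G(B))$ and Observation~\ref{obs:weights}. The upper bound on $y_i(T(B))$ follows from~\eqref{eq:sum}.

For the lower bound, apply Lemma~\ref{lem:inter} with $C=H(B)\cup G(B)$ and $D=C_i\setminus H(B)$. As $|D|\le qR$ and $qR/Q\le\gamma$,
\[
y_i(T(B))=v_i\big(T(B)\mid C_i\cup G(B)\big)\ge v_i\big(T(B)\mid H(B)\cup G(B)\big)-\gamma .
\]
The first term on the right equals $v_i(B)-v_i(H(B))-\mi(B)$, and $v_i(B)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
Let $N_g$ be the number of agents $i$ with $g\in U_i$, and let $\pi_g=R/\max\{R,N_g\}$. With the groups and the matching fixed, define a random set $T_i$ as follows. Pick $B\in\Gg_i$ uniformly, and keep each good $g\in T(B)\setminus Y$ with probability $\pi_g$. For an agent without a group, let $T_i=\varnothing$. Then
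\[
\sum_i\Pr[g\in T_i]\le N_g\pi_g/R\le1 .
\]
Apply Theorem~\ref{thm:round} to the goods outside $Y$, with $t_i=\min\{1,\E[w_i(T_i)]\}$. We obtain disjoint sets $S_i'$ outside $Y$ whose shortfalls $\theta_i=(t_i-w_i(S_i'))_+$ sum to at most $\gamma n$. Agent $i$ receives $S_i=Y_i\cup S_i'$.

By Lemma~\ref{lem:y}, for an agent with a group,
\[
\E[w_i(T_i)]\ge\frac1R\sum_{B\in\Gg_i}y_i(T(B))-a_i-b_i,
\]
where
\[
a_i=\frac1R\sum_{g\in U_i}y_i(g)(1-\pi_g),\qquad b_i=\frac1R\sum_{g\in U_i\cap Y}y_i(g)\pi_g .
\]
Let $z_i$ be the average of $\mi(B)$ over $B\in\Gg_i$. For agents without a group, set $a_i=b_i=z_i=0$. We claim that every successful agent satisfies
\begin{equation}\label{eq:short}
\big(1-v_i(S_i)\big)_+\le3\gamma+z_i+a_i+b_i+\theta_i .
\end{equation}
If $v_i(Y_i)\ge1$ or $t_i=1$, this is immediate from~\eqref{eq:add}. Otherwise $v_i(Y_i)\ge v_i(H(B))-2\gamma$ for every $B\in\Gg_i$. Averaging over $B$ and using~\eqref{eq:add} and Lemma~\ref{lem:y} gives the claim.

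It remains to bound the terms of~\eqref{eq:short}, now taking expectations over the choices of groups and claims.
\begin{itemize}
\item Each bundle belongs to the selected group with probability at most $R/n$. So $\E[\sum_iz_i]\le\gamma n$, by the choice of $s$.
\item Condition on $\Gg_i$ and let $g\in U_i$. Then $N_g-1$ is a sum of independent indicators whose mean and variance are at most $R$. Thus
\[
\E[1-\pi_g]\le\E[(N_g-R)_+]/R\le(1+\sqrt R)/R\le\gamma .
\]
As $y_i(U_i)\le R$, we get $\E[a_i]\le\gamma$.
\item Each good of $Y$ contributes at most $N_g\pi_g/(RQ)\le1/Q$ to $\sum_ib_i$. So $\sum_ib_i\le qn/Q\le\gamma n$.
\end{itemize}
Together with $\sum_i\theta_i\le\gamma n$, the expected total shortfall of the successful agents is at most $7\gamma n$. By~\eqref{eq:fail}, the other agents contribute at most $3\gamma n$. Some outcome therefore has total shortfall at most $10\gamma n$. Removing the worthless goods that we introduced changes no value.
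\end{proof}

\section{$(1-\eps)$-$\mms(d)$ for all agents, with $d=\lceil(1+\eps)n\rceil$}\label{sec:all}

The agents that Theorem~\ref{thm:avg} leaves far from their share will be served by the following standard argument (compare~\cite{BK20}).

\begin{lemma}[Round robin]\label{lem:rr}
Suppose that each of $k$ submodular agents has $D\ge k$ disjoint bundles of value at least $\mu>0$. Then some allocation gives each of them value at least $(1-k/D)\mu$.
\end{lemma}
\begin{proof}
The agents take turns in a fixed cyclic order, each picking a remaining good of largest marginal value, until no good is left. Fix an agent with valuation $v$ and final set $S$, and assume $v(S)<\mu$. At least $D-k+1$ of her bundles are untouched at her first turn.

After each of her turns, at most $k-1$ goods are taken by others before her next turn or the end. Each such good $g$ was available to her, so $v(g\mid S)$ is at most the marginal value of the good that she picked. These marginal values sum to $v(S)$. Summing $v(B\mid S)\ge\mu-v(S)$ over the untouched bundles $B$ gives
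\[
(D-k+1)(\mu-v(S))\le(k-1)v(S).
\]
Hence $v(S)\ge(D-k+1)\mu/D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\lceil(1+\eps)n\rceil$. Agents with $\mms(d)=0$ need nothing, and we may replace them by copies of other agents. So assume that every agent has $d$ disjoint bundles of value at least $1$, and that we need to give her $1-\eps$. The function $f_i=\min\{1,v_i\}$ is monotone and submodular. Put
\[
\rho=\eps^2/16,\qquad h=\lceil\rho^{-1}\ln(8/\eps)\rceil,\qquad\mu=1-\eps/2 .
\]
Let the \emph{reserve} $P$ contain each good independently with probability $\rho$.

\emph{Bundles outside the reserve.} By Observation~\ref{obs:weights}, each bundle $B$ of agent $i$ satisfies $\E[f_i(B\setminus P)]\ge1-\rho$. By Markov's inequality, $v_i(B\setminus P)\ge\mu$ with probability at least $1-\eps/8$. These events are independent for her $d$ bundles, and $(1-\eps/8)d\ge(1+3\eps/4)n$. By Hoeffding's inequality, she has $n$ disjoint bundles of value at least $\mu$ outside $P$, except with probability exponentially small in $n$.

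\emph{Bundles inside the reserve.} For a fixed set $X$ and a bundle $B$ of agent $i$, Observation~\ref{obs:weights} gives
\[
\E[f_i(B\cap P\mid X)]\ge\rho f_i(B\mid X)=\rho(1-f_i(X)).
\]
Applying this successively to $h$ of her bundles, their union $V$ satisfies
\[
\E[1-f_i(V\cap P)]\le(1-\rho)^h\le\eps/8 .
\]
So $v_i(V\cap P)\ge\mu$ with probability at least $3/4$. She has $\lfloor d/h\rfloor$ disjoint unions of this kind. Hence she has at least $n/(2h)$ disjoint bundles of value at least $\mu$ inside $P$, again except with probability exponentially small in $n$.

For large $n$, a union bound gives a set $P$ for which both conclusions hold for all agents. Apply Theorem~\ref{thm:avg} to the goods outside $P$ and the valuations $v_i/\mu$, with $\gamma=\eps^2/(80h)$. An agent who receives less than $1-\eps$ has shortfall at least $\eps/2$ in the scaled valuation. So the number $k$ of such agents satisfies
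\[
k\le\frac{20\gamma n}{\eps}=\frac\eps2\cdot\frac n{2h}.
\]
Lemma~\ref{lem:rr} divides $P$ among them so that each gets at least $(1-\eps/2)\mu\ge1-\eps$.
\end{proof}

\section{Both relaxations are necessary}\label{sec:neg}

We prove the three parts of Theorem~\ref{thm:neg} in order.

\subsection{Some agent gets at most $\frac23$ of her MMS}

There are four classes $X,X',Y,Y'$ of $n/2$ goods each. Goods in $X$ and $Y$ have weight $2$, and goods in $X'$ and $Y'$ have weight $1$. Each agent divides the goods into two categories, and values a set by adding its largest weight in each category. Agents $1,\ldots,n-1$ use the categories $X\cup Y'$ and $Y\cup X'$. Agent $n$ uses $X\cup X'$ and $Y\cup Y'$.

Pairing $X$ with $X'$ and $Y$ with $Y'$ shows that the first $n-1$ agents have MMS at least $3$. Pairing $X$ with $Y'$ and $Y$ with $X'$ shows the same for agent $n$.

Suppose that every agent gets more than $2$. Each needs at least two goods, including one of weight $2$. By counting, each gets exactly one good of each weight, and these two goods lie in different categories of hers. Each of the first $n-1$ agents then holds equally many goods from $X$ and $X'$, while agent $n$ does not. All goods are allocated and $|X|=|X'|$, a contradiction.

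\subsection{At most $(1-\frac1e)(n+1)$ agents get their full MMS}

The goods are $n$ \emph{special} goods $h_1,\ldots,h_n$ and, for every function $f:[n]\to\{0,\ldots,n-1\}$, a \emph{block} $M_f$ of $Z=n!$ goods. We call $f(i)$ the \emph{level} of this block for agent $i$. She has $n^{n-1}$ blocks at each level.

Set $W_n=0$, and for $\ell=n-1,\ldots,0$ define
\[
\omega_\ell=nW_{\ell+1}+1,\qquad W_\ell=W_{\ell+1}+n^{n-1}\cdot\frac{Z}{n-\ell}\cdot\omega_\ell .
\]
The valuations are
\[
v_i(S)=\sum_{r:\,h_r\in S}W_r+\sum_f\omega_{f(i)}\cdot\min\Big\{|S\cap M_f|,\ \frac{Z}{n-f(i)}\Big\}.
\]
Say that agent $i$ \emph{saturates} a block of level $\ell$ if she holds at least $Z/(n-\ell)$ of its goods. Saturating all blocks of levels $\ell$ and above is worth $W_\ell$.

Every agent has MMS at least $W_0$. Indeed, let her $r$th bundle contain $h_r$ and exactly saturate all blocks of levels below $r$. Its value is $W_r+(W_0-W_r)$. A block of level $\ell$ is used by $n-\ell$ of these bundles, so they can be chosen disjoint.

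Now suppose that $k$ agents get value at least $W_0$. For such an agent $i$, let $r_i$ be the smallest index of a special good that she holds, with $r_i=n$ if she holds none. She must saturate every block of level $r_i-1$. Otherwise her value would be at most
\[
(W_0-\omega_{r_i-1})+nW_{r_i}<W_0 .
\]
Choose $f$ with $f(i)=r_i-1$ for all these $k$ agents. They all saturate $M_f$, so
\[
\sum_i\frac1{n-r_i+1}\le1 .
\]
Each index below $n$ occurs at most once among the $r_i$. So the $j$th smallest $r_i$ is at least $j$, and
\[
1\ge\sum_{j=1}^k\frac1{n-j+1}\ge\ln\frac{n+1}{n-k+1}.
\]
This gives $k\le(1-\frac1e)(n+1)$.

\subsection{Submodular valuations}

Let $d=2n$ and $M=[d]^n$. For agent $i$ and $j\in[d]$, let $B_{ij}$ be the set of points whose $i$th coordinate is $j$. Define
\[
x_{ij}(S)=\frac{|S\cap B_{ij}|}{|B_{ij}|},\qquad v_i(S)=1-\prod_{j\in[d]}\big(1-x_{ij}(S)\big).
\]
This is the probability that $S$ contains at least one of $d$ independent random points, one from each $B_{ij}$. So $v_i$ is submodular, and $\mms(M,v_i,d)=1$.

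Suppose that every agent gets at least $1-10^{-6}$. We have $\sum_{i,j}x_{ij}(S_i)\le d$, so there are $k=\lceil n/2\rceil$ agents with $\sum_jx_{ij}(S_i)\le4$.

Each of them has $x_{ij}(S_i)>0.95$ for some $j$. To see this, note that $1-x\ge0.05^{x/0.95}$ for $0\le x\le0.95$, by concavity of the logarithm. If she had no such $j$, the product in her valuation would be at least $0.05^{4/0.95}>10^{-6}$.

Fix one such set $B_{ij}$ for each of the $k$ agents. Since the $S_i$ are disjoint, the union of these sets contains more than a $0.95\,k/d$ fraction of $M$. But it contains exactly a $1-(1-1/d)^k$ fraction. As $n$ grows, $k/d$ tends to $\frac14$, and $4(1-e^{-1/4})<0.89$. This is a contradiction for large $n$, which completes the proof of Theorem~\ref{thm:neg}. \qed

\section{Concluding thoughts}\label{sec:end}

When goods are small, the maximin share is insensitive to a slight increase in the number of parts. This gives our remaining corollary.

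\begin{proof}[Proof of Corollary~\ref{cor:small}]
An agent with MMS $0$ values every good at $0$, and we may again replace her by a copy of another agent. Scale the valuations so that every MMS is $1$. Let
\[
r=\lceil4/\eps\rceil,\qquad h=\lceil r\ln(2/\eps)\rceil,\qquad\eps'=\min\{\eps/2,\,1/(2h)\},\qquad n^*=\max\{n_{\eps'},2h\}.
\]
Take $\delta=\min\{\eps/4,\delta(\eps/n^*)\}$.

If $n<n^*$, apply Theorem~\ref{thm:round} with $\gamma=\eps/n^*$ and $t_i=1$, where $T_i$ is a uniformly random bundle of an MMS partition of agent $i$. The total shortfall is at most $\eps$.

Suppose that $n\ge n^*$. Fix an agent $i$ and let $f=\min\{1,v_i\}$. The marginal weights of $f$ on an MMS bundle $B$ sum to $1$, and each is at most $\delta$. So $B$ can be cut into $r$ parts of weight at most $1/r+\delta\le\eps/2$. Removing any one part leaves value at least $1-\eps/2$. Moreover, for every set $X$, some part adds at least $f(B\mid X)/r=(1-f(X))/r$ to $f(X)$.

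Taking one part from each of $h$ bundles therefore builds a new bundle of value at least $1-(1-1/r)^h\ge1-\eps/2$. Hence $\mms(M,v_i,n+\lfloor n/h\rfloor)\ge1-\eps/2$. Since $\lceil(1+\eps')n\rceil\le n+\lfloor n/h\rfloor$, Theorem~\ref{thm:main} with parameter $\eps'$ gives every agent at least $(1-\eps/2)^2\ge1-\eps$.
\end{proof}

Three questions remain open. The first is whether, for fixed $\eps$, the number of parts in Theorem~\ref{thm:main} can be reduced to $n+O_\eps(1)$. The second is whether the agent redundancy theorem of~\cite{FG26a} holds for GS valuations. Part 1 of Theorem~\ref{thm:neg} shows that here, unlike in the additive case, the redundant agents could not be dispensed with. The third is whether $1-\frac1e$ is the exact fraction of GS agents who can be guaranteed their full MMS.

\appendix

\section{Proof of the small goods rounding theorem}\label{app:round}

We prove Theorem~\ref{thm:round} with
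\[
\kappa=\gamma^2/7,\qquad L=\kappa^3/9,\qquad\delta=\delta(\gamma)=\kappa L/8 .
\]
Choose an allocation $S=(S_1,\ldots,S_n)$ that minimizes
\[
\Phi(S)=\sum_i\big(t_i-w_i(S_i)\big)_+^2 .
\]
Removing one good lowers a value by at most $\delta$, and $t_i\le1$. So we may assume that $w_i(S_i)\le2$ for every $i$. Let $\theta_i=(t_i-w_i(S_i))_+\in[0,1]$. Set $\lambda_i=\theta_i$ if $\theta_i\ge\kappa$, and $\lambda_i=0$ otherwise.

For $g\in S_i$, let the \emph{mass} $m(g)$ be its marginal weight under $w_i$, for an arbitrary fixed order of $S_i$. Unallocated goods have mass $0$. Then $m(g)\le\delta$ and $m(M)\le2n$. By Observation~\ref{obs:weights},
\begin{equation}\label{eq:mass}
w_i(A)\ge w_i(S_i)-m(S_i\setminus A)\qquad\text{for every set }A .
\end{equation}
We use two auxiliary GS valuations, which reward an agent for keeping the goods that she has:
\[
u_i(A)=\lambda_iw_i(A)+2\kappa\,m(A\cap S_i),\qquad u_i'(A)=u_i(A)+\kappa\,m(A\cap S_i).
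\]
We first show that $S$ is locally optimal for the $u_i$. We then deduce that it is a Walrasian equilibrium for the $u_i'$.

\begin{lemma}\label{lem:local}
If an allocation $A$ satisfies $\sum_im(S_i\setminus A_i)\le L$, then $\sum_iu_i(A_i)\le\sum_iu_i(S_i)$.
\end{lemma}
\begin{proof}
Write $\sigma=\sum_im(S_i\setminus A_i)$ and $\Delta_i=w_i(A_i)-w_i(S_i)$. We need to show that $\sum_i\lambda_i\Delta_i\le2\kappa\sigma$. The shortfall of agent $i$ under $A$ is at most $(\theta_i-\Delta_i)_+$.

Consider first the agents with $\Delta_i<0$. By~\eqref{eq:mass}, their values $|\Delta_i|$ sum to at most $\sigma\le\kappa$. Each of them increases $\Phi$ by at most
\[
2\theta_i|\Delta_i|+\Delta_i^2\le2\lambda_i|\Delta_i|+3\kappa|\Delta_i| .
\]
In total they increase $\Phi$ by at most $3\sigma$. No other agent increases $\Phi$.

Next, let $I$ be the set of agents with $\Delta_i>0$ and $\lambda_i>0$. Each $i\in I$ decreases $\Phi$ by
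\[
\theta_i^2-(\theta_i-\Delta_i)_+^2\ge\kappa\min\{\Delta_i,\kappa\}.
\]
By minimality of $\Phi(S)$, these decreases sum to at most $3\sigma<\kappa^2$. Hence $\Delta_i<\kappa$ for all $i\in I$, and $\sum_{i\in I}\Delta_i\le3\sigma/\kappa$. It follows that
\[
\sum_{i\in I}\Delta_i^2\le9\sigma^2/\kappa^2\le\kappa\sigma .
\]
Each $i\in I$ changes $\Phi$ by exactly $-2\lambda_i\Delta_i+\Delta_i^2$. Adding up,
\[
0\le\Phi(A)-\Phi(S)\le-2\sum_i\lambda_i\Delta_i+3\kappa\sigma+\kappa\sigma . \qedhere
\]
\end{proof}

Define the \emph{exchange graph} on the vertex set $M\cup\{\bot\}$. The symbol $\bot$ stands for ``no good'' and has mass $0$. The graph may have parallel arcs, and each arc has a \emph{gain}.
\begin{itemize}
\item For every agent $i$, every $a\in S_i\cup\{\bot\}$ and every $b\in(M\setminus S_i)\cup\{\bot\}$, there is an arc $a\to b$ of gain $u_i(S_i-a+b)-u_i(S_i)$.
\item For every good $b$, there is an arc $\bot\to b$ of gain $0$.
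\item For every unallocated good $a$, there is an arc $a\to\bot$ of gain $0$.
\end{itemize}
The mass of an arc $a\to b$ is $m(a)$. Its \emph{reduced gain} is its gain minus $\kappa\,m(a)$. For arcs of the first kind, this is the gain computed with $u_i'$ instead of $u_i$.

\begin{lemma}\label{lem:cycle}
Every directed cycle has non-positive total reduced gain.
\end{lemma}
\begin{proof}
Let $X$ be any set of goods with $m(X)\le L$. Consider the market on $X$ in which agent $i$ has the GS valuation $u_i(\cdot\mid S_i\setminus X)$. By Lemma~\ref{lem:local}, the restriction of $S$ to $X$ maximizes welfare in this market. Let $p^X$ be the prices given by (G5), and put $p^X(\bot)=0$. Then every arc $a\to b$ inside $X\cup\{\bot\}$ has gain at most $p^X(b)-p^X(a)$. Moreover, $0\le p^X(g)\le2\delta$, since the price of a good is at most its value to its owner.

Consequently, a cycle inside $X\cup\{\bot\}$ has gain at most $0$, and a path inside $X\cup\{\bot\}$ has gain at most $2\delta$.

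It suffices to consider a simple cycle. If its mass is at most $L$, take $X$ to be its set of goods, and we are done.

Otherwise, cut it into consecutive paths by closing a path as soon as its mass reaches $L/4$. Merge the remainder into the last path. Every resulting path has mass between $L/4$ and $L/2+\delta$. Including its last vertex, its goods have mass at most $L/2+2\delta\le L$. So its gain is at most $2\delta$, and its reduced gain is at most $2\delta-\kappa L/4=0$. Summing over the paths proves the lemma.
\end{proof}

By Lemma~\ref{lem:cycle} and the usual criterion for difference constraints, there is a function $p$ on the vertices, with $p(\bot)=0$, such that the reduced gain of every arc $a\to b$ is at most $p(b)-p(a)$. The arcs of the second and third kinds show that $p\ge0$ and that $p$ vanishes on unallocated goods. The arcs of the first kind, together with (G4), show that $S_i$ maximizes $u_i'(A)-p(A)$ for every $i$.

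Since $\sum_i\Pr[g\in T_i]\le1$ for every good $g$,
\[
\sum_i\E[u_i'(T_i)]\le\sum_i\big(u_i'(S_i)-p(S_i)\big)+\sum_i\E[p(T_i)]\le\sum_iu_i'(S_i).
\]
The left side is at least $\sum_i\lambda_it_i$. The right side equals $\sum_i\lambda_iw_i(S_i)+3\kappa\,m(M)$. Therefore $\sum_i\lambda_i\theta_i\le6\kappa n$.

Finally, $\theta_i^2\le\lambda_i\theta_i+\kappa^2$, so $\sum_i\theta_i^2\le7\kappa n=\gamma^2n$. The Cauchy--Schwarz inequality gives $\sum_i\theta_i\le\gamma n$, which proves Theorem~\ref{thm:round}. \qed

\end{document}
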